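\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}
\DeclareMathOperator{\LIS}{LIS}

\title{Sharp large deviations for independent sets in random cographs and increasing subsequences in separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a uniform random cograph with $n$ vertices, labeled or unlabeled, has independence number $k$. Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot proved that an independent set of size $\beta n$ exists with probability $o(1)$.

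First, we show that this probability is exponentially small for every $\beta>0$. More precisely, we give an asymptotic equivalent of the probability of each value $k$, valid in the whole range $n^\theta\ll k\le(1-\eps)n$, where $\theta\approx0.815$. The rate function is analytic, strictly convex, and of order $\beta^{1/(1-\theta)}$ near $0$.

Second, we prove a local limit theorem for $k$ of order $n^\theta$, and sharp logarithmic asymptotics for lower deviations. The same results hold for the longest increasing subsequence of a uniform separable permutation, and for samples of the Brownian cographon and of the Brownian separable permuton.
\end{abstract}

\section{Introduction}

We state our results first for graphs and then for permutations. A single proof covers both settings.

\subsection{The independence number of a random cograph}

The \emph{join} of several graphs is obtained from their disjoint union by adding every edge between two different graphs.

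\begin{definition}
The class of \emph{cographs} is the smallest class that contains the one-vertex graph and is closed under disjoint unions and joins. Equivalently, a cograph is a graph with no induced path $P_4$.
\end{definition}

We write $\alpha(G)$ for the largest size of an independent set of $G$, and $\bm G_n$ for a uniform cograph with $n$ vertices. Interest in $\alpha(\bm G_n)$ comes from the probabilistic form of the Erd\H{o}s--Hajnal conjecture \cite{LRSTT}. Kang, McDiarmid, Reed and Scott \cite{KMRS} showed that, for most $H$, a typical $H$-free graph has a clique or an independent set of linear size, and they asked about $H=P_4$. Bassino et al.\ \cite[Theorem 1.2]{Source} gave a negative answer: for every $\beta>0$,
\begin{equation}\label{eq:source}
\pr\big(\alpha(\bm G_n)\ge\beta n\big)\longrightarrow0 .
\end{equation}
Their proof goes through the graphon limit of $\bm G_n$, the Brownian cographon \cite{Cographon,Stufler}, and gives no rate. They also showed that, in the labeled case, the expected number of independent sets of size $\beta n$ grows exponentially for small $\beta$ (numerically, for $\beta<0.52$). A first moment bound therefore gives no rate either.

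Later work concerns the typical behavior of graphs sampled from the Brownian cographon of parameter $p\in(0,1)$, where $p$ is the probability of a non-edge. Borga, Da Silva and Gwynne \cite{BDG} proved power-law bounds on their independence number. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite[Theorems 1.1 and 1.3]{ABBDS} then proved that this number, divided by $n^{\theta(p)}$, converges to a positive random variable $\bm X(p)$. After using the duplication formula, their exponent reads $\theta(p)=1/(2\ga)$, where $\ga$ is the unique solution in $(1/2,1)$ of
\begin{equation}\label{eq:gamma}
\frac{\Gamma(1-\ga)^2}{\Gamma(1-2\ga)}=-\kappa,\qquad \kappa=\frac{1-p}{p}.
\end{equation}
Uniform cographs correspond to $p=1/2$, and we write $\theta=\theta(1/2)\approx0.815226$.

A scaling limit does not give the order of magnitude of the probability in \eqref{eq:source}. Our main result is an asymptotic equivalent for this probability and for all moderate upper deviations.

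\begin{theorem}\label{thm:upper}
Let $\bm G_n$ be a uniform labeled, or a uniform unlabeled, cograph of size $n$. There are positive real-analytic functions $I$ and $\Pi$ on $(0,1)$ such that
\begin{equation}\label{eq:main}
\pr\big(\alpha(\bm G_n)=k\big)\sim\Pi(k/n)\,n^{-1/2}\,e^{-nI(k/n)}
\end{equation}
whenever $k/n^\theta\to\infty$ and $\limsup k/n<1$. Furthermore,
\begin{enumerate}
\item $I$ is increasing and strictly convex;
\item as $\beta\to0$, we have $I(\beta)\sim c_+\beta^{\nu}$ and $\Pi(\beta)\sim c_+'\beta^{\nu/2-1}$, where $c_+,c'_+>0$ and $\nu=1/(1-\theta)$.
\end{enumerate}
\end{theorem}

Numerically, $\nu\approx5.412$. The function $I$ is the Legendre transform \eqref{eq:rate}. It depends on the model, as do all the constants.

\begin{corollary}\label{cor:hom}
For every $\beta\in(0,1)$, the probability that $\bm G_n$ has a clique or an independent set of size at least $\beta n$ is $\Theta(n^{-1/2}e^{-nI(\beta)})$.
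\end{corollary}

Our second result covers the smaller values of $k$. We denote by $\log^*n$ the number of logarithms needed to bring $n$ below $1$.

\begin{theorem}\label{thm:lower}
In the same setting, there are a continuous positive probability density $\psi$ on $(0,\infty)$ and a constant $c_-\in(0,\infty)$ such that:
\begin{enumerate}
\item $\pr(\alpha(\bm G_n)=k)\sim n^{-\theta}\psi(k/n^\theta)$, uniformly for $k/n^\theta$ in compact subsets of $(0,\infty)$;
\item $\log\pr(\alpha(\bm G_n)\le k)\sim-c_-\,n/k^{1/\theta}$ whenever $k/n^\theta\to0$ and $k/\log^*n\to\infty$.
\end{enumerate}
\end{theorem}

Cographs are perfect and closed under complementation. Both theorems thus also describe the clique number and the chromatic number of $\bm G_n$.

\begin{remark}
We do not treat the case $k/n\to1$, our lower deviation estimate is only logarithmic, and we have no closed form for $c_\pm$. Some growth condition on $k$ is needed in item 2. Indeed, for fixed $k$, labeled cographs with $\alpha\le k$ have an entire generating function (by induction from \eqref{eq:system}), so their proportion decays superexponentially.
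\end{remark}

\subsection{The longest increasing subsequence of a separable permutation}

A permutation is \emph{separable} if it can be built from the permutation of size $1$ by direct sums and skew sums. Let $\bm\sigma_n$ be a uniform separable permutation of size $n$, and let $\LIS$ denote the maximal length of an increasing subsequence. By \cite[Theorem 1.7]{Source}, $\LIS(\bm\sigma_n)/n$ tends to $0$ in probability. See \cite{BFW} for a recent survey of related questions.

\begin{theorem}\label{thm:perm}
Theorems \ref{thm:upper} and \ref{thm:lower} hold with $\LIS(\bm\sigma_n)$ in place of $\alpha(\bm G_n)$. Moreover, the condition $k/\log^*n\to\infty$ can be replaced by $k\to\infty$.
\end{theorem}

Separable permutations avoiding $12\cdots(k+1)$ are closed under skew sums, so they have a growth rate by Fekete's lemma. Taking $n$ very large compared to $k$ gives the following.

\begin{corollary}
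As $k\to\infty$, the growth rate of separable permutations avoiding $12\cdots(k+1)$ is $(3+2\sqrt2)\big(1-(c_-+o(1))k^{-1/\theta}\big)$.
\end{corollary}

\subsection{Method of proof and universality}

Take a uniform plane binary tree with $n$ leaves. Mark its internal nodes independently, with $\oplus$ with probability $p$ and with $\ominus$ otherwise. Give the value $1$ to the leaves, and take sums at $\oplus$ nodes and maxima at $\ominus$ nodes. The value of the root is distributed as the independence number of a sample of size $n$ of the Brownian cographon, and as the $\LIS$ of a sample of the Brownian separable permuton \cite[Section 1]{ABBDS}. We call this the \emph{Brownian model}.

\begin{theorem}\label{thm:brownian}
For every $p\in(0,1)$, the conclusions of Theorem \ref{thm:perm} hold in the Brownian model, with $\theta=\theta(p)$. In all four models, $\psi$ is the density of a constant multiple of $\bm X(p)$, with $p=1/2$ in the three uniform models.
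\end{theorem}

Summing the local estimate gives the weak convergence predicted in \cite[Conjecture 1.4]{ABBDS}, with a scale constant allowed to depend on the model. We use the limit theorem of \cite{ABBDS} only to identify $\psi$.

We study the series $A(z,u)$ in which $z$ marks the size and $u$ the statistic. Unlike the series of \cite{Source}, which counts marked independent sets, it satisfies no closed analytic equation that we know of, because of the maxima. Our main observation is that, for subcritical $z$, a maximum acts linearly up to a remainder with a larger radius of convergence in $u$. This forces a square-root singularity in $u$. Most of the work consists in controlling this singularity uniformly as $z$ becomes critical, where the gap between the two radii closes.

Several ingredients have antecedents. In the Brownian model, studying the statistic on an unconditioned critical tree, and deriving \eqref{eq:gamma} from its tail, is the approach of \cite{ABBDS}. Comparison with sub- and supersolutions is a standard tool for distributional recursions; see \emph{e.g.} \cite{AC}. Our Fourier bound is in the spirit of the renewal theorem of Garsia and Lamperti \cite{GL}. The final step is a saddle-point argument, as in \cite{Drmota,Source}.

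\subsection{Plan of the paper}

Section \ref{sec:prelim} puts the four models in a common form. Section \ref{sec:critical} studies the neighborhood of the critical point. Upper deviations are treated in Section \ref{sec:upper}, and the central and lower ranges in Section \ref{sec:lower}.

\section{Preliminaries: a common system of equations}\label{sec:prelim}

From now on, $\bm X_n$ denotes the statistic in any of the four models. For a series $V=\sum_kv_k(z)u^k$, we write $V^{\le k}=\sum_{j\le k}v_j$ and $\bar v_k=\sum_{j>k}v_j$. The symbol $\succeq$ denotes coefficientwise inequality, and $\partial=u\,\partial/\partial u$.

\subsection{Generating functions}

\begin{proposition}\label{prop:system}
In each model there are series $A,B,D,W$ with nonnegative coefficients, involving only monomials $z^nu^k$ with $1\le k\le n$, and series $f(x)=\sum_{m\ge2}f_mx^m$, $g(x)=\sum_{m\ge2}g_mx^m$ with $f_m,g_m>0$, such that $W\succeq zu$, $\pr(\bm X_n=k)=[z^nu^k]A/[z^n]A(z,1)$, and
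\begin{equation}\label{eq:system}
D=W+f(B),\qquad B^{\le k}=W^{\le k}+g(D^{\le k}),\qquad A=B+f(B).
\end{equation}
Moreover, there is $\rho>0$ with the following properties.
\begin{enumerate}
\item[(a)] The $n$th coefficients of $A(z,1)$, $B(z,1)$ and $D(z,1)$ are equivalent to positive multiples of $\rho^{-n}n^{-3/2}$. We call $c_A$ the constant for $A$.
\item[(b)] Let $B_*,D_*,W_*$ be the values at $(\rho,1)$. Then $B_*$ and $D_*$ are interior to the discs of convergence of $f$ and $g$ respectively, and the derivatives at these points satisfy $f'_*g'_*=1$ and $g''_*=\kappa\,(g'_*)^3f''_*$. Also, $f'$ tends to infinity at its (possibly infinite) radius of convergence.
\item[(c)] If $0<z\le\rho$, $u\ge1$ and $B(z,u)<\infty$, then $W$ converges in a neighborhood of $(z,u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{eq:system} it suffices to have
\[
A=B+f(B),\qquad A^{\le k}=D^{\le k}+g(D^{\le k}),\qquad A=B+D-W.
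\]
The statistic is additive under disjoint unions and direct sums, and it is the maximum over the parts under joins and skew sums.

For labeled cographs, let $B$ and $D$ be the exponential series of connected cographs and of cographs with connected complement. A cograph with at least two vertices is of exactly one of these types. So we can take $W=zu$ and $f=g=e^x-1-x$. For permutations, we use the ordinary series of sum-indecomposable and skew-indecomposable separable permutations, with $W=zu$ and $f=g=x^2/(1-x)$.

For unlabeled cographs, let $B^\circ,D^\circ$ be the ordinary series of the two types. The multiset construction gives the three identities with $f=g=e^x-1-x$ and
\[
B=\sum_{j\ge1}\tfrac1jB^\circ(z^j,u^j),\quad D=\sum_{j\ge1}\tfrac1jD^\circ(z^j,u),\quad W=zu+(B-B^\circ)+(D-D^\circ).
\]
Only this model requires a proof of (c). If $B(z,u)<\infty$, then $A(z,u)<\infty$ and $zu<1$. Choose $t>1$ with $t^4zu<1$. For $j\ge2$ and $1\le k\le n$ we have $((tz)^n(tu)^k)^j\le z^nu^k(t^4zu)^{j-1}$. Hence $W(tz,tu)<\infty$.

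In these three models, $B(z,1)=D(z,1)$ by symmetry, so $B-f(B)=W$ at $u=1$. Let $\rho$ be the radius of convergence of $B(z,1)$. Differentiation shows that $f'(B)<1$ for $z<\rho$, so $B_*<\infty$. Then (c) and Pringsheim's theorem give $f'_*=1$. This proves (b) with $\kappa=1$. The singularity is of square-root type and the series is aperiodic, so (a) follows from the transfer theorem \cite[Theorem VI.3]{FS}.

In the Brownian model, let $A$ be the ordinary series of marked trees, weighted by the probability of their marks. Then $A=zu+pA^2+(1-p)A^\vee$, where $A^\vee$ has partial sums $(A^{\le k})^2$. Take $W=zu$, $D=zu+pA^2$ and $B=zu+(1-p)A^\vee$, and define $f,g$ by $f=p(x+f)^2$ and $g=(1-p)(x+g)^2$. Since $A(z,1)=(1-\sqrt{1-4z})/2$, we get (a) with $\rho=1/4$. The value $B_*=1/2-p/4$ is smaller than the radius $1/(4p)$ of $f$, and $f'_*=p/(1-p)$, $f''_*=2p/(1-p)^3$. Exchanging $p$ and $1-p$ gives the values for $g$, and (b) follows.
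\end{proof}

\subsection{Linearizing the maximum}

Unless stated otherwise, $z=\rho e^{-\la}$ with $0\le\la\le\Lambda$, where $\Lambda$ is arbitrary but fixed. The positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, may depend on the model and on $\Lambda$. By (a),
\begin{equation}\label{eq:sqrt}
B_*-B(z,1)\asymp D_*-D(z,1)\asymp\sqrt\la .
\end{equation}
Define
\[
\mu=g'(D(z,1)),\qquad \mu_k=\int_0^1g'(D^{\le k-1}+td_k)\,dt,\qquad r_k=(\mu-\mu_k)d_k,\qquad \pi_k=[u^k]f'(B).
\]
These are series in $z$ with nonnegative coefficients, and $g_2z\le\mu_k\uparrow\mu$. By \eqref{eq:system},
\begin{equation}\label{eq:linear}
b_k=w_k+\mu_kd_k,\qquad a_k=(1+\mu_k)d_k,\qquad kd_k=kw_k+\sum_{j<k}\pi_{k-j}\,jb_j .
\end{equation}
All of $a_k,b_k,d_k$ are positive for $k\ge1$, and
\begin{equation}\label{eq:basic}
a_k\asymp b_k\asymp d_k,\qquad \pi_k\ge cb_k,\qquad r_k\le C\,\bar b_{k-1}b_k .
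\end{equation}
Set $H=B-\mu f(B)$ and $P=\mu f'(B)$. The coefficients of $H$ are $H_k=(1+\mu)w_k-r_k$, and
\begin{equation}\label{eq:deriv}
(1-P)\,\partial B=\partial H,\qquad (1-P)\,\partial^2B=\partial^2H+\mu f''(B)(\partial B)^2 .
\end{equation}
Finally, let $\hat f(x)=f(x)-f(B_*)-f'_*(x-B_*)$, and define $\hat g$ in the same way at $D_*$. Expanding \eqref{eq:system} and using $f'_*g'_*=1$ gives, for $|u|<1$,
\begin{equation}\label{eq:star}
(1+g'_*)\big(W_*-W(z,u)\big)=g'_*\hat f(B(z,u))+(1-u)\sum_{k\ge0}\hat g\big(D^{\le k}(z)\big)u^k .
\end{equation}

\section{Estimates near the critical point}\label{sec:critical}

The goal of this section is the following statement.

\begin{proposition}\label{prop:critical}
There are $c_0>0$ and a random variable $\bm Z\ge0$ such that, for every $\xi\ge0$,
\[
b_k\big(\rho e^{-\xi k^{-2\ga}}\big)\sim\ga c_0\,k^{-1-\ga}\,\ex[e^{-\xi\bm Z}]\qquad(k\to\infty).
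\]
Up to a scale factor, the law of $\bm Z$ depends only on $p$.
\end{proposition}

By \eqref{eq:linear} and (c), the same then holds for $a_k$ and $d_k$, with other constants.

\subsection{The order of the tail}

\begin{lemma}\label{lem:rough}
At $z=\rho$ we have $\bar b_k\asymp(k+1)^{-\ga}$.
\end{lemma}

\begin{proof}
We identify measures of mass $B_*$ on the positive integers with their generating functions $V(u)$. Define a map $\Phi$ on such measures by $\Phi(V)^{\le k}=W^{\le k}+g((W+f(V))^{\le k})$, so that $\Phi(B)=B$. The law $\Phi(V)/B_*$ is that of a random expression built with sums and maxima from independent variables of laws $V/B_*$ and $W/W_*$. Since $f$ starts in degree $2$, the tail of $\Phi(V)$ at $k$ is a nondecreasing function of $(\bar v_j)_{j<k}$.

Fix $\eps<1-\ga$ so close to $1-\ga$ that
\[
m_\eps:=\frac1{\Gamma(1-2\ga-\eps)}+\frac{\kappa}{\Gamma(1-\ga)\Gamma(1-\ga-\eps)}<0 .
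\]
This is possible because the limit is $1/\Gamma(-\ga)<0$. Let $V^\pm$ have tails
\[
\bar v^\pm_k=[u^k]\big((1-u)^{\ga-1}\pm(1-u)^{\ga+\eps-1}\big)\quad(k\ge k_1),\qquad \bar v_k^\pm=B_*\quad(k<k_1).
\]
For large $k_1$ this defines two measures, and $B_*-V^\pm=(1-u)^\ga\pm(1-u)^{\ga+\eps}+O(1-u)$. The function $f(V^\pm)$ is analytic in a slit disc of radius larger than $1$. The transfer theorem gives
\[
[u^k]\frac{\hat f(V^\pm)}{1-u}=\frac{f''_*}2\Big(\frac{k^{-2\ga}}{\Gamma(1-2\ga)}\pm\frac{2k^{-2\ga-\eps}}{\Gamma(1-2\ga-\eps)}\Big)+o(k^{-2\ga-\eps}).
\]
The tail $t_k$ of $W+f(V^\pm)$ is $\bar w_k+f'_*\bar v_k^\pm$ minus this coefficient. The tail of $\Phi(V^\pm)$ is $\bar w_k+g'_*t_k-g''_*t_k^2/2+O(t_k^3)$, and $\bar w_k$ is exponentially small. By (b) and \eqref{eq:gamma}, the terms of order $k^{-2\ga}$ cancel, and this tail equals
\[
\bar v^\pm_k\mp(g'_*f''_*m_\eps+o(1))\,k^{-2\ga-\eps}.
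\]
Thus, from some $k_0$ on, $\Phi$ increases the tail of $V^+$ and decreases that of $V^-$.

Let $B'$ be the image of $B$ under $j\mapsto\lceil j/t\rceil$, with $t$ a positive integer. This map is subadditive, commutes with maxima and lies below the identity. So the tail of $B'$ is at most that of $\Phi(B')$. Choose $t$ such that $\bar b_{tk}\le\bar v_k^-$ for $k<k_0$. By induction on $k$, this inequality holds for all $k$. Similarly, the image $B''$ of $B$ under $j\mapsto k_0j$ has tail at least that of $\Phi(B'')$, and this tail equals $B_*$ for $k<k_0$. By induction it is at least $\bar v_k^+$ for all $k$.
\end{proof}

Summation by parts gives $\sum_{k\le K}k^sb_k=O(K^{s-\ga})$ for fixed $s>\ga$, and $\sum_{k\ge K}k^sb_k=O(K^{s-\ga})$ for fixed $s<\ga$. We use these bounds freely.

\subsection{Local bounds through Fourier analysis}

In this subsection $N\ge1$ is an integer and $\la\le\Lambda N^{-2\ga}$. We have
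\begin{equation}\label{eq:window}
\sum_{k\le K}k^2b_k(z)\ge cK^{2-\ga}\qquad(1\le K\le N).
\end{equation}
Indeed, Lemma \ref{lem:rough} gives $\sum_{\delta K<k\le K}b_k(\rho)\ge cK^{-\ga}$ for some $\delta>0$. By \eqref{eq:sqrt}, passing from $\rho$ to $z$ removes at most $CN^{-\ga}$. This proves \eqref{eq:window} when $K/N$ is small. The other cases follow from monotonicity in $K$ and $b_1\ge z$.

Fix $q\in(1,2]$ with $1<q\ga<2-\ga$. Note that $q(2\ga-1)<1$.

\begin{lemma}\label{lem:fourier}
Let $v\ge e^{-1/N}$ satisfy $P(z,v)\le1$ and be smaller than the radius of convergence of $H(z,\cdot)$. Assume that
\begin{equation}\label{eq:hyp}
\partial H(z,v)=O(N^{1-2\ga}),\qquad \sum_{k\ge K}k|H_k|v^k=O(K^{1-2\ga})\quad(1\le K\le N).
\end{equation}
Then, for each fixed $\delta>0$ and all $T\ge\delta$,
\[
\int_{T/N\le|t|\le\pi}|\partial^2B(z,ve^{it})|\,dt\le C(1+T)^{-c}\Big(N^{1-\ga}+N^{\ga-1/q}\big\|(k^2H_kv^k)_k\big\|_{\ell^q}\Big).
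\]
If $v=e^{-1/N}$, this holds for all $T\ge0$.
\end{lemma}

\begin{proof}
Put $\omega=|t|+1/N$. By \eqref{eq:basic} and \eqref{eq:window},
\[
\Re\big(1-P(z,ve^{it})\big)\ge1-P(z,v)+ct^2\min(N,\lceil1/|t|\rceil)^{2-\ga}.
\]
Thus $|1-P|\ge c\omega^\ga$ for $|t|\ge\delta/N$. In particular $B$ is analytic at these points, by the implicit function theorem. If $v=e^{-1/N}$, the bound holds for all $t$, because \eqref{eq:window} gives $1-P(z,v)\ge P(z,1)-P(z,v)\ge cN^{-\ga}$.

Next, \eqref{eq:hyp} gives
\[
|\partial H(z,ve^{it})|\le CN^{1-2\ga}+C|t|\sum_{K\le\lceil1/|t|\rceil}\min(K,N)^{1-2\ga}\le C\omega^{2\ga-1}.
\]
From \eqref{eq:deriv} we obtain $|\partial B|\le C\omega^{\ga-1}$, and then $|\partial^2B|\le C\omega^{\ga-2}+C\omega^{-\ga}|\partial^2H|$. We integrate the first term directly. For the second we apply H\"older's inequality, with $\omega^{-\ga}$ in $L^q$, and the Hausdorff--Young inequality.
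\end{proof}

\begin{lemma}\label{lem:local}
The numbers $x_k=N^{\ga-1}k^2b_k(z)e^{-k/N}$ satisfy $x_k\le C$ and
\[
|x_k-x_{k'}|\le C(T^{-c}+T|k-k'|/N)\qquad\text{for all }T\ge1.
\]
In particular, $b_k(\rho)\le Ck^{-1-\ga}$.
\end{lemma}

\begin{proof}
Take $v=e^{-1/N}$. Lemma \ref{lem:rough} and \eqref{eq:sqrt} give $1-P(z,v)\le CN^{-\ga}$, $\partial B(z,v)\le CN^{1-\ga}$ and $r_k\le Ck^{-\ga}b_k$. So \eqref{eq:hyp} holds. With $x=\sup_k x_k<\infty$, we have
\[
\sum_k(k^2r_kv^k)^q\le C(xN^{1-\ga})^{q-1}\sum_kk^{2-q\ga}b_kv^k\le Cx^{q-1}N^{q(1-2\ga)+1}.
\]
The $w_k$ contribute $O(1)$ to the $\ell^q$ norm. The bound of Lemma \ref{lem:fourier} is therefore at most $C(1+T)^{-c}N^{1-\ga}(1+x^{1-1/q})$. Now $N^{1-\ga}x_k$ is the $k$th Fourier coefficient of $\partial^2B(z,ve^{it})$. Taking $T=0$ gives $x\le C(1+x^{1-1/q})$, so $x\le C$. Splitting the Fourier integral at $|t|=T/N$ gives the bound on increments. The last claim is the case $\la=0$, $N=k$.
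\end{proof}

\subsection{Convergence of the rescaled tail}

\begin{lemma}\label{lem:constant}
At $z=\rho$ we have $\bar b_k\sim c_0k^{-\ga}$ for some $c_0>0$.
\end{lemma}

\begin{proof}
Write $\hat f(x)=(B_*-x)^2E(x)$. For $|x|\le B_*$ and $x\ne B_*$, the quantity
\[
\frac{\hat f(x)}{B_*-x}=\sum_mf_m\sum_{0\le i<m}(B_*^i-x^i)B_*^{m-1-i}
\]
has positive real part. So $1/E$ is analytic in a disc of radius larger than $B_*$. By Lemma \ref{lem:local} and a union bound on the largest summand, $[u^k]B^m\le Cm^3B_*^{m-1}k^{-1-\ga}$. Hence the coefficients of $1/E(B)$ are $O((k+1)^{-1-\ga})$, and their sum is $2/f''_*$.

By \eqref{eq:star}, the $k$th coefficient of $g'_*\hat f(B)/(1-u)$ is
\[
(1+g'_*)\bar w_k-\hat g(D^{\le k})=-\frac{g''_*}{2(g'_*)^2}\,\bar b_k^2+O(k^{-3\ga}),
\]
and its increments are $O(k^{-1-2\ga})$. We multiply by $1/(g'_*E(B))$ and split the convolution at $k/2$. As $3\ga>1+\ga$, we get
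\begin{equation}\label{eq:conv}
(\bar b*\bar b)_k-(\bar b*\bar b)_{k-1}+\kappa\,\bar b_k^2=O(k^{-1-\ga}).
\end{equation}
By \eqref{eq:gamma}, the sequence $v_k=[u^k](1-u)^{\ga-1}$ also satisfies \eqref{eq:conv}. Let $h_k=\bar b_k/v_k$. Then $h_k\asymp1$ and $|h_k-h_{k-1}|\le C/k$. Fix $k$ and set $m_j=\bar b_j+h_kv_j$. Subtracting $h_k^2$ times the equation for $v$ from \eqref{eq:conv} gives
\begin{equation}\label{eq:harmonic}
\sum_{j<k}\omega_{k,j}(h_k-h_j)=O(k^{-1-\ga}),\qquad \omega_{k,j}=(m_{k-j-1}-m_{k-j})v_j\asymp\frac{(j+1)^{-\ga}}{(k-j)^{1+\ga}}.
\end{equation}

Let $k\to\infty$ along a sequence on which $h_k$ tends to $h_-=\liminf h_k$. We have $(h_k-h_j)_+\le C(1-j/k)$, and this quantity tends to $0$ when $j/k$ stays away from $0$. By dominated convergence, the positive terms of \eqref{eq:harmonic} sum to $o(k^{-2\ga})$. The negative terms then do so too, and thus $k^{-1}\sum_{j<k}|h_j-h_k|\to0$. With the bound on increments, we conclude that for any $\eta,L>0$ there are arbitrarily large $K$ such that $h_j\le h_-+\eta$ on $[K,LK]$.

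Fix $0<\eps<1-\ga$, take $L\ge4$, and put $\tilde h_j=h_j+\eta(K/j)^\eps$. Suppose that some $k>LK$ satisfies $\tilde h_k\ge\tilde h_j$ for all $j\in[K,k]$. In \eqref{eq:harmonic}, the terms with $j\ge K$ are then nonnegative, and those with $k/4\le j\le k/2$ sum to at least $c\eta(K/k)^\eps k^{-2\ga}$. The terms with $j<K$ sum to $O(K^{1-\ga}k^{-1-\ga})$. Therefore $\eta\le CL^{-(1-\ga-\eps)}$, which is false if $L$ was chosen large enough. So no such $k$ exists, and $\sup_{k\ge K}h_k\le h_-+2\eta$. This proves that $h_k$ converges.
\end{proof}

\subsection{Proof of Proposition \ref{prop:critical}}

Let $z=\rho e^{-\xi N^{-2\ga}}$ and $F_0(x)=c_0x^{-\ga}$. The functions $x\mapsto N^\ga(B_*-B^{\le xN}(z))$ are nonincreasing. By \eqref{eq:sqrt} and Lemmas \ref{lem:local} and \ref{lem:constant}, they have locally uniform subsequential limits $F$ on $(0,\infty)$. Each limit is locally Lipschitz, and $F-F_0$ is nonnegative, nondecreasing and bounded. By \eqref{eq:system}, $N^\ga(D_*-D^{\le xN}(z))$ tends to $F(x)/g'_*$ along the same subsequence.

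Subtract \eqref{eq:star} at $\rho$ from \eqref{eq:star} at $z$, take $u=e^{-s/N}$, and multiply by $N^{2\ga}$. The difference of the $k$th terms $\hat g$ is $O(N^{-\ga}(k+1)^{-\ga}+N^{-2\ga})$, so dominated convergence applies. Writing $\mathcal L$ for the Laplace transform and using (b), we obtain
\[
s^2\big(\mathcal LF(s)^2-\mathcal LF_0(s)^2\big)+\kappa s\,\mathcal L(F^2-F_0^2)(s)=c_1\xi,
\]
where $c_1>0$ depends only on the model. Equivalently,
\begin{equation}\label{eq:limit}
(F*F-F_0*F_0)(x)+\kappa\int_0^x(F^2-F_0^2)=c_1\xi x\qquad(x>0).
\end{equation}
It follows that $F-F_0$ tends to $0$ at $0$, since otherwise the left side would be at least $cx^{1-\ga}$.

We claim that \eqref{eq:limit} has only one solution with these properties. Given two of them, let $m$ be their sum and $\Delta$ their difference. Then $m$ is positive and nonincreasing, $\Delta(0+)=0$, and
\[
\int_0^x\big(m(x-y)+\kappa m(y)\big)\Delta(y)\,dy=0\qquad(x>0).
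\]
Suppose that $\Delta$ first reaches a value $\eps>0$ at $x$. For small $h$, the increment of this integral from $x-h$ to $x$ is at least
\[
(\eps-Ch)\int_0^hm-\eps\int_0^{x-h}\big(m(y)-m(y+h)\big)dy\ \ge\ \eps h\,m(x)-o(h)>0 .
\]
This is a contradiction, and by symmetry $\Delta=0$.

The whole sequence therefore converges to $F$. By the equicontinuity in Lemma \ref{lem:local}, $N^{1+\ga}b_{\lfloor xN\rfloor}(z)\to-F'(x)$ locally uniformly. Taking $x=1$ gives the stated equivalent, with some function $L(\xi)$ in place of $\ex[e^{-\xi\bm Z}]$, and $L(0)=1$. This function is a limit of Laplace transforms of probability measures, so it is monotone and continuous on $(0,\infty)$. For general $x$ we then find
\[
(F-F_0)'(x)=\ga c_0x^{-1-\ga}\big(1-L(\xi x^{2\ga})\big).
\]
The left side is integrable at $0$, so $L(0+)=1$. By the continuity theorem, $L$ is the Laplace transform of a random variable $\bm Z$. Finally, the equation for $F/c_0$ involves only $p$ and $c_1\xi/c_0^2$, which proves the last assertion.\qed

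\medskip
By monotonicity in $z$, Proposition \ref{prop:critical} implies that
\begin{equation}\label{eq:smallk}
b_k(\rho e^{-\la})\asymp k^{-1-\ga}\quad\text{as long as $\la k^{2\ga}$ stays bounded.}
\end{equation}

\section{Proof of the upper deviation results}\label{sec:upper}

For $\la>0$, let $U=e^{\sigma(\la)}$ be the radius of convergence of $B(z,\cdot)$. By \eqref{eq:basic}, it is also that of $A(z,\cdot)$. Define $\tau=\tau(z)>0$ by $\mu f'(\tau)=1$. By (b), $\tau$ stays in a compact subset of the disc of convergence of $f$ when $\la\le\Lambda$. Throughout this section, $N=\lceil\la^{-\theta}\rceil$, so that $\la\asymp N^{-2\ga}$.

\subsection{Locating the singularity}

\begin{lemma}\label{lem:sing}
We have $B(z,U)=\tau$. The function $\sigma$ is concave, and $\sigma(\la)/\la\to1$ as $\la\to\infty$. For $0<\la\le\Lambda$,
\[
\sigma(\la)\asymp1/N,\qquad J:=\partial H(z,U)\asymp N^{1-2\ga}.
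\]
\end{lemma}

\begin{proof}
Since $k\le n$ in all monomials, $\sigma(\la)\ge\la$. By \eqref{eq:system} and \eqref{eq:linear}, $b_{k+m}\ge g_2f_{m+1}z^{m+1}b_k$. Hence $\sigma(\la)\le(1+1/m)\la+C_m$ for every $m\ge1$. Concavity is the logarithmic convexity of domains of convergence.

Suppose that $P(z,u)>1$. Then $\mu_K\sum_{j\le K}\pi_ju^j\ge1$ for some $K$. By \eqref{eq:linear}, for $k>K$ the term $kb_ku^k$ is at least the minimum of the $K$ previous ones, so $u\ge U$. Monotone convergence now gives $P(z,U)\le1$. In particular $B(z,U)<\infty$, so $r_k=O(U^{-2k})$ by \eqref{eq:basic}. With (c), this shows that $H(z,\cdot)$ has radius of convergence larger than $U$. If $P(z,U)<1$, the equation $B-\mu f(B)=H$ would continue $B$ analytically at $U$, against Pringsheim's theorem. So $B(z,U)=\tau$.

By \eqref{eq:sqrt}, $\tau-B_*\asymp\sqrt\la$, and therefore
\begin{equation}\label{eq:gap}
\sum_kb_k(U^k-1)=\tau-B(z,1)\asymp N^{-\ga}.
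\end{equation}
By \eqref{eq:smallk}, the left side is at least $c\sigma N^{1-\ga}$. Hence $\sigma\le C/N$. So $\sigma$ extends continuously to $[0,\Lambda]$, and (c) and compactness give $w_kU^k\le Ce^{-ck}$ uniformly.

We saw in Lemma \ref{lem:local} that $\partial H(z,e^{-1/N})\le CN^{1-2\ga}$. As $r_k\ge0$, it follows that $\partial H(z,u)\le CN^{1-2\ga}$ for $e^{-1/N}\le u\le U$. On the other hand,
\[
H(z,U)-H(z,1)=\int_{B(z,1)}^\tau(1-\mu f'(x))\,dx\asymp N^{-2\ga}.
\]
Thus $\sigma\ge c/N$. Now \eqref{eq:gap} yields $\sum_{k\ge N}b_kU^k\le CN^{-\ga}$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:r}
r_k\le Ck^{-1-2\ga},\qquad r_k\le CN^{-\ga}U^{-k}b_k\ \ (k\ge N),\qquad \sum_{k\ge N}r_kU^{2k}\le CN^{-2\ga}.
\end{equation}

It remains to bound $J$ from below. Since $P(z,U)=1$, taking partial sums in \eqref{eq:deriv} gives
\[
J_K:=\sum_{k\le K}kH_kU^k=\sum_{j\le K}jb_jU^j\sum_{l>K-j}\mu\pi_lU^l .
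\]
By \eqref{eq:smallk}, $J_{iN}\ge cN^{-\ga}\sum_{(i-1)N<j\le iN}jb_jU^j$ for all $i\ge1$. In particular $J_N\ge cN^{1-2\ga}$. For $i\ge2$, the second bound in \eqref{eq:r} gives
\[
J_{(i-1)N}-J_{iN}\le\sum_{(i-1)N<k\le iN}kr_kU^k\le Ce^{-ci}J_{iN}.
\]
Hence $J\ge J_N\prod_{i\ge2}(1+Ce^{-ci})^{-1}\ge cN^{1-2\ga}$.
\end{proof}

\subsection{Uniform asymptotics of the coefficients}

\begin{proposition}\label{prop:coeff}
Set $R(\la)=(1+1/\mu)\sqrt{J/(2\pi\mu f''(\tau))}$. Uniformly for $0<\la\le\Lambda$ and $k\ge N$,
\begin{equation}\label{eq:coeff}
a_k(\rho e^{-\la})=R(\la)\,k^{-3/2}e^{-k\sigma(\la)}\Big(1+O\big(\sqrt{N/k}\big)\Big).
\end{equation}
The functions $\sigma$ and $R$ are analytic on $(0,\infty)$. For $\la\le\Lambda$, we have $\sigma^{(j)}(\la)=O(\la^{\theta-j})$ for each $j$, and $R'/R=O(1/\la)$. As $\la\to0$, we have $\sigma(\la)\sim s_0\la^\theta$ and $R(\la)\sim R_0\la^{(1-\theta)/2}$ with $s_0,R_0>0$, and the first equivalent can be differentiated any number of times.
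\end{proposition}

\begin{proof}
\emph{A rescaled equation.} For complex $\zeta$ and $s$ of modulus at most a small constant $\delta$, put $z'=\rho e^{-\la(1+\zeta)}$. By (a), passing from $z$ to $z'$ changes $\mu$ and $B(\cdot,e^{-1/N})$ by $O(\delta\sqrt\la)$. So $\tau$ continues analytically to $z'$ and changes by $O(\delta\sqrt\la)$ as well. Define
\[
Q(\zeta,s)=N^{2\ga}\Big(\tau(z')-\mu(z')f(\tau(z'))-H(z',Ue^{-s/N})\Big).
\]
We claim that $Q$ is analytic and bounded, uniformly in $\la$. We have $|r_k(z')|\le r_k(\rho e^{-(1-\delta)\la})$, and $\sigma((1-\delta)\la)\ge(1-\delta)\sigma(\la)$ by concavity. For small $\delta$, \eqref{eq:r} therefore gives $\partial^2H(z',u)=O(N^{2-2\ga})$ on $|u|\le Ue^{\delta/N}$. At $u_0=e^{-1/N}$, we have $\tau(z')-B(z',u_0)=O(N^{-\ga})$. Since $\tau$ is a critical point of $x-\mu f(x)$, this gives, at $(z',u_0)$,
\[
\tau-\mu f(\tau)-H=O(N^{-2\ga}),\qquad \partial H=(1-P)\,\partial B=O(N^{1-2\ga}).
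\]
Taylor's formula in $\log u$ proves the claim.

Moreover $Q(0,0)=0$ and $Q_s(0,0)=N^{2\ga-1}J\asymp1$. By Cauchy's estimates and the implicit function theorem, in a smaller polydisc independent of $\la$, the zeros of $Q$ form an analytic graph $s(\zeta)$, on which $|Q_s|\asymp1$. For real $\zeta$, Lemma \ref{lem:sing} identifies $s(\zeta)$ with $N(\sigma(\la)-\sigma(\la(1+\zeta)))$. This proves the analyticity of $\sigma$ and $R$ and the bounds on their derivatives.

\emph{The singular expansion.} At $(z,Ue^{-s/N})$, with $s>0$ small,
\[
N^{-2\ga}Q(0,s)=\mu\big(f(B)-f(\tau)-f'(\tau)(B-\tau)\big).
\]
We take square roots and invert. For a smaller $\delta$, this gives
\[
B(z,Ue^{-s/N})=\tau-N^{-\ga}\Theta(\sqrt s)\qquad(\Re s\ge0,\ |s|\le\delta).
\]
Here $\Theta$ is analytic and uniformly bounded in the disc of radius $2\sqrt\delta$, with $\Theta(0)=0$ and $\Theta'(0)^2=2Q_s(0,0)/(\mu f''(\tau))$. Consider
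\[
V(u)=\partial B(z,Uu)-\tfrac12\Theta'(0)N^{1/2-\ga}(1-u)^{-1/2}.
\]
For $u=e^{-s/N}$ with $|s|\le\delta$, the terms in $s^{-1/2}$ cancel, and $V$ is $N^{1-\ga}$ times a bounded analytic function of $\sqrt s$. So $V$ is continuous on the closed unit disc, and $t\mapsto V(e^{it})$ has variation $O(N^{1-\ga})$ on $|t|\le\delta/N$.

On the rest of the circle we use Lemma \ref{lem:fourier} with $v=U$. Its hypotheses hold by Lemma \ref{lem:sing} and \eqref{eq:r}. For $k\ge N$ we have $r_kU^k\le CN^{-1-2\ga}$, so
\[
\sum_k(k^2r_kU^k)^q\le C\sum_{k<N}k^{q(1-2\ga)}+CN^{-(1+2\ga)(q-1)}\sum_{k\ge N}k^{2q}r_kU^k\le CN^{q(1-2\ga)+1}.
\]
Thus $\partial B$ has variation $O(N^{1-\ga})$ there, and so does the subtracted term. It follows that $[u^k]V=O(N^{1-\ga}/k)$, that is,
\[
kb_kU^k=\frac{\Theta'(0)}{2\sqrt\pi}N^{1/2-\ga}k^{-1/2}+O(N^{1-\ga}/k).
\]
Since $a_k=(1+1/\mu_k)(b_k-w_k)$ and $\mu-\mu_k=O(k^{-\ga})$, this proves \eqref{eq:coeff}.

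\emph{The limit $\la\to0$.} Let $(s_0,R_0)$ be a limit point of $(\la^{-\theta}\sigma,\la^{(\theta-1)/2}R)$. By Lemma \ref{lem:sing}, both entries are positive and finite. Compare \eqref{eq:coeff} and Proposition \ref{prop:critical} at $k=\lfloor xN\rfloor$. For all $x\ge1$,
\[
(1+1/g'_*)\,\ga c_0\,x^{-1-\ga}\,\ex[e^{-x^{2\ga}\bm Z}]=R_0x^{-3/2}e^{-s_0x}\big(1+O(x^{-1/2})\big).
\]
Letting $x\to\infty$ shows that $(s_0,R_0)$ is unique. Vitali's theorem, applied to $\zeta\mapsto\la^{-\theta}\sigma(\la(1+\zeta))$, justifies the differentiation.
\end{proof}

With the convention $U=1$, $N=\infty$ for $\la=0$, \eqref{eq:smallk} and \eqref{eq:coeff} give
\begin{equation}\label{eq:twosided}
\tilde b_k:=b_kU^k\asymp k^{-1-\ga}(1+k/N)^{\ga-1/2}\qquad(k\ge1,\ 0\le\la\le\Lambda).
\end{equation}

\subsection{A bound away from the real axis}

\begin{lemma}\label{lem:arcs}
For $0\le\la\le\Lambda$, $0<|t|\le\pi$ and $\ell=\max(\la,|t|)$, we have
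\[
|a_k(ze^{it})|\le C\,a_k(z)\exp\big(-ck\,t^2\ell^{\theta-2}\big).
\]
The same holds for $d_k$.
\end{lemma}

\begin{proof}
Let $M=\lceil K\ell^{-\theta}\rceil\ge2$, with $K$ a large constant. We first show that
\begin{equation}\label{eq:gain}
|\mu_k(ze^{it})|\le\mu_k(z)\big(1-c(t/\ell)^2M^{-\ga}\big)\qquad(k>M).
\end{equation}
We have $\mu_k\succeq2g_2D^{\le M}\succeq2g_2z$. Pairing the monomial $z$ with the others gives
\[
\mu_k(z)^2-|\mu_k(ze^{it})|^2\ge c\sum_n\big(1-\cos((n-1)t)\big)\,z^n\,[z^n]D^{\le M}.
\]
If $\ell>1/4$, the term $n=2$ gives \eqref{eq:gain}. Otherwise we keep $1/(2\ell)\le n\le1/\ell$. For these $n$, the first factor is at least $c(t/\ell)^2$. By (a) and Lemma \ref{lem:rough}, their total weight is at least $c\sqrt\ell-CM^{-\ga}$, which exceeds $M^{-\ga}$ if $K$ is large. This proves \eqref{eq:gain}.

Let $\eta=\eta_0(t/\ell)^2$, with $\eta_0$ a small constant, and let $h(k)=\exp(-\eta(k/M-1)_+)$. We prove by induction that $|b_k(ze^{it})|\le h(k)b_k(z)$. This is clear for $k\le M$, so let $k>M$. If $k=k_1+\dots+k_m$ and $k_1$ is a largest part, then
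\[
\frac{\prod_ih(k_i)}{h(k)}-1\le\eta e^{\eta m}\sum_{i\ge2}\min(k_i/M,1).
\]
By \eqref{eq:twosided}, $\tilde b_{k_1}\le Cm^2\tilde b_k$. Since $M\le CN$, \eqref{eq:twosided} also gives $\sum_j\tilde b_j\min(j/M,1)\le CM^{-\ga}$. Therefore, for small $\eta_0$,
\begin{multline*}
\sum_mf_m\sum_{k_1+\dots+k_m=k}\Big(\frac{\prod_ih(k_i)}{h(k)}-1\Big)\prod_i\tilde b_{k_i}\\
\le C\eta M^{-\ga}\tilde b_k\sum_mf_mm^4e^{\eta m}\tau^{m-2}\le C\eta M^{-\ga}\tilde b_k .
\end{multline*}
Since $w_kU^k\le Ce^{-ck}$, we also have $w_k(1/h(k)-1)\le C\eta M^{-\ga}b_k$. The equation $D=W+f(B)$ and the induction hypothesis now give
\[
|d_k(ze^{it})|\le h(k)d_k(z)(1+C\eta M^{-\ga}).
\]
With \eqref{eq:gain} and $b_k=w_k+\mu_kd_k$, we get
\[
|b_k(ze^{it})|\le h(k)b_k(z)\big(1+C\eta M^{-\ga}-c(t/\ell)^2M^{-\ga}\big).
\]
Here $c$ and $C$ do not depend on $\eta_0$, so the induction closes for small $\eta_0$. The lemma follows from the bound on $d_k$, from $a_k=(1+\mu_k)d_k$, and from $\eta/M\asymp t^2\ell^{\theta-2}$.
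\end{proof}

\subsection{Completing the proof of the upper deviation results}

Let $\bm S$ have law $\pr(\bm S=n)=z^n[z^n]a_k/a_k(z)$. Consider any sequence of pairs $(\la,k)$ with $\la$ bounded and $k\la^\theta\to\infty$, and set $V=k\la^{\theta-2}$. Then $V^{-1/2}=o(\la)$. Passing to a subsequence, we may assume that $-\la^{2-\theta}\sigma''(\la)$ tends to some $v\ge0$. By Proposition \ref{prop:coeff}, for every real $s$,
\[
\ex\Big[e^{-s(\bm S-k\sigma'(\la))/\sqrt V}\Big]=\frac{a_k(ze^{-s/\sqrt V})}{a_k(z)}\,e^{sk\sigma'(\la)/\sqrt V}\longrightarrow e^{vs^2/2}.
\]
So $(\bm S-k\sigma'(\la))/\sqrt V$ is asymptotically Gaussian with variance $v$. By Lemma \ref{lem:arcs}, its characteristic function is at most $C\exp(-c\min(t^2,|t|^\theta))$ in modulus for $|t|\le\pi\sqrt V$. This forces $v>0$. In particular, $\sigma''<0$ everywhere. Fourier inversion and dominated convergence then give
\begin{equation}\label{eq:llt}
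\pr(\bm S=n)\sim(2\pi k|\sigma''(\la)|)^{-1/2}\qquad\text{if }n=k\sigma'(\la).
\end{equation}

By Lemma \ref{lem:sing} and Proposition \ref{prop:coeff}, $\sigma'$ is a decreasing bijection from $(0,\infty)$ to $(1,\infty)$. For $\beta\in(0,1)$, define $\la=\la(\beta)$ by $\sigma'(\la)=1/\beta$, and set
\begin{equation}\label{eq:rate}
I(\beta)=\beta\sigma(\la)-\la=\max_{x>0}\big(\beta\sigma(x)-x\big),\qquad \Pi(\beta)=\frac{R(\la)}{c_A\,\beta^2\sqrt{2\pi|\sigma''(\la)|}} .
\end{equation}
Both functions are analytic, and $I'(\beta)=\sigma(\la(\beta))$ is positive and strictly increasing. As $\beta\to0$, we have $\la\sim(\theta s_0\beta)^\nu$ and $I(\beta)\sim(1/\theta-1)\la$, and $\Pi(\beta)$ is equivalent to a positive multiple of $\sqrt\la/\beta$. This proves the properties of $I$ and $\Pi$ stated in Theorem \ref{thm:upper}.

Now let $k/n^\theta\to\infty$ with $\limsup k/n<1$, and take $\la=\la(k/n)$. Then $\la$ is bounded and $k\la^\theta\asymp(k/n^\theta)^\nu\to\infty$. By (a),
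\[
\pr(\bm X_n=k)\sim c_A^{-1}n^{3/2}e^{\la n}a_k(z)\,\pr(\bm S=n).
\]
Substituting \eqref{eq:coeff} and \eqref{eq:llt} proves \eqref{eq:main} in all four models.\qed

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Fix $b\in(\beta,1)$. As $I'>0$, the sum of \eqref{eq:main} over $\beta n\le k\le bn$ is $\Theta(n^{-1/2}e^{-nI(\beta)})$. Since $A(z,U)<\infty$ at $\la=\la(b)$, Markov's inequality gives $\pr(\bm X_n>bn)=O(n^{3/2}e^{-nI(b)})$, which is negligible. Finally, the clique number has the same law as $\bm X_n$.
\end{proof}

\section{The central range and lower deviations}\label{sec:lower}

\subsection{A local limit}

Take $\la=0$. By Proposition \ref{prop:critical}, $\bm S/k^{2\ga}$ converges in law to $\bm Z$. By Lemma \ref{lem:arcs}, its characteristic function is at most $Ce^{-c|t|^\theta}$ in modulus for $|t|\le\pi k^{2\ga}$. So $\bm Z$ has a bounded continuous density $\varphi$, and $k^{2\ga}\pr(\bm S=n)-\varphi(n/k^{2\ga})\to0$ uniformly in $n$. With $x=k/n^\theta$, this gives
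\begin{equation}\label{eq:central}
n^\theta\,\pr(\bm X_n=k)=\psi(x)+o(x^{-1-3\ga}),\qquad \psi(x):=c_2\,x^{-1-3\ga}\varphi(x^{-2\ga}),
\end{equation}
uniformly as $n,k\to\infty$, for some $c_2>0$. Up to a constant factor, the same holds for $n^{\theta+3/2}\rho^n[z^n]d_k$. We will see below that $\psi$ is positive and has integral $1$.

\subsection{The upper bound}

We now go slightly beyond $\rho$. For $\la>0$, set $e_k(\la)=B^{\le k}(\rho e^{\la})-B^{\le k}(\rho)\in[0,\infty]$, and $e_k=0$ for $k\le0$. This quantity is nondecreasing in $k$ and $\la$.

\begin{lemma}\label{lem:extend}
There is $\delta>0$ such that, for integers $K\ge0$ and $h\ge1$, the conditions $\sqrt\la\le E\le\delta h^{-\ga}$ and $e_K\le E/2$ imply $e_{K+h}\le E$.
\end{lemma}

\begin{proof}
Let $K<k\le K+h$ and assume that $e_{k-1}\le E$. Let $\tilde B(u)$ have coefficients $b_j(\rho e^\la)$ for $j<k$ and $b_j(\rho)$ for $j\ge k$, and let $\tilde\pi_j=[u^j]f'(\tilde B)$. Then $\sum_j\tilde\pi_j\le f'(B_*+E)$ and $\sum_{j\ge h}\tilde\pi_j\ge ch^{-\ga}$. For $j\ge h$ we have $e_{k-j}\le E/2$. So
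\[
D^{\le k}(\rho e^\la)-D^{\le k}(\rho)\le C\la+\sum_{j\ge1}\tilde\pi_je_{k-j}\le E\,(f'_*+CE-ch^{-\ga}).
\]
By \eqref{eq:system} and $f'_*g'_*=1$, we get $e_k\le E(1+CE-ch^{-\ga})$. This is at most $E$ if $\delta$ is small, and we conclude by induction on $k$.
\end{proof}

Define
\[
c_-=\sup\big\{\xi>0:\ e_k(\xi k^{-2\ga})=O(k^{-\ga})\text{ as }k\to\infty\big\}.
\]
Lemma \ref{lem:extend} with $K=0$ and $h=k$ shows that $c_-\ge\delta^2$.

\begin{lemma}\label{lem:lowerupper}
For every $0<\xi<c_-$, there are $C$ and $k_0$ such that $\pr(\bm X_n\le k)\le Ce^{-\xi n/k^{2\ga}}$ for all $n$ and all $k\ge k_0$.
\end{lemma}

\begin{proof}
Fix $\xi'\in(\xi,c_-)$. Since $A=B+f(B)$, there is $k_0$ such that, for $k\ge k_0$,
\begin{equation}\label{eq:expmoment}
k^\ga\sum_n\rho^n[z^n]A(z,1)\ \pr(\bm X_n\le k)\big(e^{\xi'n/k^{2\ga}}-1\big)\le C .
\end{equation}
Put $\chi(n)=k^{3\ga}\rho^n[z^n]\sum_{k/2<j\le k}a_j$ and $y=n/k^{2\ga}$. We may assume $y\ge1$. By \eqref{eq:expmoment},
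\[
\sum_{n'\ge n}\chi(n')\le Ck^{2\ga}e^{-\xi'y}.
\]
By Lemma \ref{lem:arcs} and Fourier inversion, the $m$th finite difference of $\chi$ with step $h$ is at most $C_m(h/k^{2\ga})^m$ in modulus. Hence
\[
\chi(n)\le2^m\sum_{i=1}^m\chi(n+ih)+C_m(h/k^{2\ga})^m .
\]
Average over $1\le h\le k^{2\ga}e^{-\xi'y/(m+1)}$. This gives $\chi(n)\le C'_me^{-\xi'ym/(m+1)}$. If there is no such $h$, the same bound follows directly from the bound on the sum. Choosing $m$ large, we get
\[
\pr(k/2<\bm X_n\le k)\le Cy^{3/2}\chi(n)\le Ce^{-\xi y}.
\]
We sum this bound over $k,\lfloor k/2\rfloor,\lfloor k/4\rfloor,\dots$, down to $k_0$. The remaining probability is at most $Cn^{3/2}e^{-\xi'n/k_0^{2\ga}}\le Ce^{-\xi y}$, by \eqref{eq:expmoment} at $k_0$.
\end{proof}

By Lemma \ref{lem:lowerupper} and \eqref{eq:central}, $\bm X_n/n^\theta$ converges in law to a variable $\bm X$ with density $\psi$. Write $\Psi(y)=\pr(\bm X\le y^{-\theta})$. We claim that
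\begin{equation}\label{eq:sharp}
\liminf_{y\to\infty}\ -y^{-1}\log\Psi(y)\le c_- .
\end{equation}
Suppose not. Then $c_-<\infty$ and $\int_0^\infty y^{-3/2}\Psi(y)(e^{c_-y}-1)\,dy<\infty$. For $\xi'<c_-$, Lemma \ref{lem:lowerupper} and dominated convergence show that the left side of \eqref{eq:expmoment} has a limit, which is at most $c_A$ times this integral. So there is $C_0\ge\sqrt{c_-}$, independent of $\xi'$, with $e_k(\xi'k^{-2\ga})\le C_0k^{-\ga}/2$ for large $k$. Apply Lemma \ref{lem:extend} with $K=k$, $E=C_0k^{-\ga}$ and $h=\lfloor\delta'k\rfloor$, where $\delta'=(\delta/C_0)^{1/\ga}$. It gives $c_-\ge\xi'(1+\delta')^{2\ga}$, which is absurd for $\xi'$ close to $c_-$. This proves \eqref{eq:sharp}.

\subsection{A gluing inequality}

Write $\mathcal D(n,k)=\rho^n[z^n]D^{\le k}$. Let $Y_k(z)$ denote either $kd_k(z)$ or $z\frac{d}{dz}D^{\le k}(z)$, and put $Y(n,k)=\rho^n[z^n]Y_k$.

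\begin{lemma}\label{lem:glue}
For all sufficiently large integers $h$ and all $k>2h$,
\[
Y(n,k)\ge ch^\ga\min_{0\le r\le h^{2\ga},\ 0\le i\le h}\ \sum_{m>h^{2\ga}}\mathcal D(m,k-h-1)\,Y(n-r-m,k-i).
\]
\end{lemma}

\begin{proof}
In both cases $Y_k\succeq\sum_{j<k}\pi_{k-j}\,g'(D^{\le j-1})\,Y_j$. In the first case this follows from \eqref{eq:linear}, and in the second from differentiating \eqref{eq:system} in $z$. Iterating $L$ times gives
\[
Y_k\succeq g'(D^{\le k-h-1})^L\sum_{i\le h}\big([u^i]f'(B)^L\big)\,Y_{k-i}.
\]
The series $V_1(z)=g'(D^{\le k-h-1}(\rho z))/g'_*$ and $V_2(z,u)=g'_*f'(B(\rho z,u))$ have total mass at most $1$. At $(z,u)=(e^{-h^{-2\ga}},e^{-1/h})$, both are at least $1-Ch^{-\ga}$. Take $L=\lfloor\delta h^\ga\rfloor$, with $\delta$ so small that $V_1^{L-1}V_2^L\ge3/4$ at this point. The monomials $z^ru^i$ of $V_1^{L-1}V_2^L$ with $r\le h^{2\ga}$ and $i\le h$ then have total mass at least $3/4-1/e$. In the remaining factor $V_1$, we keep the degrees $m>h^{2\ga}$, whose coefficients are at least $c\,\mathcal D(m,k-h-1)$. The $L$ choices of this factor give disjoint sets of terms in the expansion of $V_1^LV_2^L$, which proves the lemma.
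\end{proof}

For real $n\ge1$, let $G(n,k)=\min_{1\le m\le n}m^{3/2}\mathcal D(m,k)$. This function is bounded, and $\pr(\bm X_n\le k)\ge c\,G(n,k)$ because $A\succeq D$. The version of \eqref{eq:central} for $d_k$ gives
\begin{equation}\label{eq:init}
\liminf_{k\to\infty}G(yk^{2\ga},k)\ge c\,\Psi(y)\qquad(y>0).
\end{equation}
Moreover, for large $h\le k$ and $n',n''\ge s\ge4h^{2\ga}$,
\begin{equation}\label{eq:double}
G(n'+n''-s,\,k+h+1)\ge\frac{c\,h^\ga s}{(n'+n'')^{3/2}}\,G(n',k)\,G(n'',k).
\end{equation}
For sizes $n\le n'$, the required bound holds by monotonicity in $k$ and the boundedness of $G$. For $n'<n\le n'+n''-s$, we use Lemma \ref{lem:glue} with $Y(n,k)=n\mathcal D(n,k)$. For each $r$, at least $s/4$ values of $m\in(h^{2\ga},n'']$ satisfy $1\le n-r-m\le n'$. Each of them contributes at least $n^{-2}G(n',k)G(n'',k)$ to the sum, and \eqref{eq:double} follows.

\subsection{Completing the proofs}

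\emph{Lower deviations for $n\le k^5$.} Assume that $n/k^{2\ga}\to\infty$ and $n\le k^5$. Fix $y>0$ and $\eps\in(0,1)$, and set
\begin{gather*}
k_0=\lfloor k/(1+3\eps)\rfloor,\qquad h_i=\lfloor\eps k_0/i^2\rfloor,\qquad k_i=k_{i-1}+h_i+1,\\
s=4(\eps k_0)^{2\ga},\qquad n_j=jyk_0^{2\ga}+s,\qquad T_j=-\log G(n_j,k_{\lceil\log_2j\rceil}).
\end{gather*}
We only need $j\le\lceil n/(yk_0^{2\ga})\rceil$, hence $i=O(\log k)$. In this range $h_i$ is large and $k_i\le k$. By \eqref{eq:double}, for $j\ge2$,
\[
T_j\le T_{\lfloor j/2\rfloor}+T_{\lceil j/2\rceil}+C_\eps\log(j(2+y)).
\]
Since $\sum_i i2^{-i}<\infty$, this implies
\begin{equation}\label{eq:T}
T_j\le j\big(T_1+C'_\eps\log(2+y)\big).
\end{equation}
Taking the largest $j$ and using \eqref{eq:init}, we obtain
\[
\limsup\frac{-\log\pr(\bm X_n\le k)}{n/k^{2\ga}}\le(1+3\eps)^{2\ga}\,\frac{-\log\Psi(y+4\eps^{2\ga})+C''_\eps\log(2+y)}{y}.
\]
For small $y$ and $\eps$ the right side is finite, so $c_-<\infty$ by Lemma \ref{lem:lowerupper}. For such $y$ and $\eps$, \eqref{eq:T} with $j$ fixed but arbitrary also shows that $\Psi$ is positive everywhere. Now let $y\to\infty$ along a sequence given by \eqref{eq:sharp}, and then let $\eps\to0$. The upper limit is at most $c_-$, which matches Lemma \ref{lem:lowerupper}.

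\medskip
\emph{Lower deviations for $n>k^5$.} Only the lower bound on the probability needs a proof. Let $k'=\lfloor(1-\eps)k\rfloor$, $m_0=k^4$ and $\la=(c_-+\eps)(k')^{-2\ga}$. By the previous case, for large $k$,
\begin{equation}\label{eq:blocks}
\rho^m[z^m]A^{\le k'}\ge e^{-\la m}\qquad(m_0\le m\le2m_0).
\end{equation}
For permutations and in the Brownian model, split $n$ into at most $n/m_0$ such sizes, and combine the blocks by skew sums or by $\ominus$ nodes. This costs a constant factor per block. Hence $\rho^n[z^n]A^{\le k}\ge e^{-(\la+C/m_0)n}$, which suffices since $\eps$ is arbitrary.

For cographs, any $n>m_0$ is a sum of $j\le n/m_0$ numbers $m+1$ with $m_0\le m\le2m_0$. Add an isolated vertex to each block and take the join. The enlarged blocks are the components of the complement, so each graph is obtained at most $n^{2j}$ times. Thus
\[
\rho^n[z^n]A^{\le k'+1}\ge\exp\big(-(\la+Cm_0^{-1/2})n\big)\qquad\text{for }m_0<n\le2m_1,\quad m_1=\lceil e^{\sqrt{m_0}}\rceil .
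\]
In particular we recover \eqref{eq:blocks} with $m_1$, $k'+1$ and $\la+Cm_0^{-1/2}$ in place of $m_0$, $k'$ and $\la$. Iterating, we reach any size $n$ in $O(\log^*n)\le\eps k$ rounds. In total, $\la$ increases by $O(k^{-2})=o(k^{-2\ga})$. This completes the proof of the lower deviation statements.

\medskip
\emph{Positivity of $\psi$.} By \eqref{eq:main} and the behavior of $I$ and $\Pi$ at $0$, $\psi$ is positive on some interval $(x_0,\infty)$. Fix any $x>0$, and let $k=\lfloor xn^\theta\rfloor$ and $h=\lfloor\eps k\rfloor$. Apply Lemma \ref{lem:glue} to $Y_k=kd_k$, keeping the terms in which $n'=n-r-m$ lies in $[\eps n,2\eps n]$. For small $\eps$, these terms have $m>h^{2\ga}$, and $(k-i)/(n')^\theta$ stays in a compact subset of $(x_0,\infty)$. So $Y(n',k-i)\ge cn^{-3/2}$, by \eqref{eq:central} for $d_k$. Also $\mathcal D(m,k-h-1)\ge cn^{-3/2}$, by \eqref{eq:init} and the positivity of $\Psi$. Here $c$ depends on $x$ and $\eps$. Since $h^\ga\ge c\sqrt n$, we find $Y(n,k)\ge cn^{-3/2}$, which means that $\psi(x)>0$. Thus \eqref{eq:central} is an asymptotic equivalent on compact subsets of $(0,\infty)$.

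\medskip
\emph{Identification of $\psi$.} By \eqref{eq:central} and Proposition \ref{prop:critical}, the law of $\bm X$ depends only on $p$, up to a scale factor. In the Brownian model, it is the law of $\bm X(p)$ by \cite[Theorem 1.1]{ABBDS}. This ends the proofs of Theorems \ref{thm:lower}, \ref{thm:perm} and \ref{thm:brownian}.\qed

\begin{thebibliography}{99}

\bibitem{ABBDS} A.~Adhikari, J.~Borga, T.~Budzinski, W.~Da Silva and D.~S\'enizergues. The longest increasing subsequence of Brownian separable permutons. arXiv:2506.19123, 2025.

\bibitem{AC} A.~Auffinger and D.~Cable. Pemantle's min-plus binary tree. arXiv:1709.07849, 2017.

\bibitem{Source} F.~Bassino, M.~Bouvel, M.~Drmota, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot. Linear-sized independent sets in random cographs and increasing subsequences in separable permutations. \emph{Combinatorial Theory} 2(3), 2022. arXiv:2104.07444.

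\bibitem{Cographon} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot. Random cographs: Brownian graphon limit and asymptotic degree distribution. \emph{Random Structures Algorithms} 60, 2022.

\bibitem{BDG} J.~Borga, W.~Da Silva and E.~Gwynne. Power-law bounds for increasing subsequences in Brownian separable permutons and homogeneous sets in Brownian cographons. \emph{Adv. Math.} 439, 2024. arXiv:2303.17030.

\bibitem{BFW} J.~Borga, V.~F\'eray and P.~Winkler. Permutons. arXiv:2611.12104, 2026.

\bibitem{Drmota} M.~Drmota. Asymptotic distributions and a multivariate Darboux method in enumeration problems. \emph{J. Combin. Theory Ser. A} 67, 1994.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37, 1962/63.

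\bibitem{KMRS} R.~J.~Kang, C.~McDiarmid, B.~Reed and A.~Scott. For most graphs $H$, most $H$-free graphs have a linear homogeneous set. \emph{Random Structures Algorithms} 45, 2014.

\bibitem{LRSTT} M.~Loebl, B.~Reed, A.~Scott, A.~Thomason and S.~Thomass\'e. Almost all $F$-free graphs have the Erd\H{o}s--Hajnal property. In \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. 21, 2010.

\bibitem{Stufler} B.~Stufler. Graphon convergence of random cographs. \emph{Random Structures Algorithms} 59, 2021.

\end{thebibliography}

\end{document}
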